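# Entropy Production, Finite Environments and the Lifetime of Non-equilibrium Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard formula for entropy production is exact if the environment thermalizes instantly, and otherwise it bounds the mean entropy production from below. This paper gives the formula an exact meaning that needs no separation of time scales. We consider all isolated Markov systems containing a subsystem that imitates a given steady state for a time $T$. For any fixed accuracy, the smallest such system has $\exp(\sigma T+O(\sqrt T))$ configurations, where $\sigma$ is Schnakenberg's entropy production rate. The same threshold governs the entropy actually produced along individual paths. Below the threshold the best possible agreement decays exponentially, and we determine the exponent exactly. The threshold has width $\sqrt T$, but its shape is not given by the Gaussian fluctuations of the formula. For one-way transitions, where the formula diverges, we obtain a threshold of order $T\ln T$ with an exact Gumbel profile.

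## 1. Introduction

In classical statistical physics an isolated system is described by a finite set of configurations connected by symmetric transition rates. Such a system relaxes to equilibrium. A steady state with non-vanishing currents can therefore appear in one of its parts only as a transient, paid for by the rest of the system. Following Schnakenberg and Seifert [1,2], each jump $s\to s'$ of the subsystem is assigned the environmental entropy

$$\Delta S_{\rm env}=\ln\frac{w_{ss'}}{w_{s's}} .\tag{1}$$

Hinrichsen, Gogolin and Janotta [3] derived Eq. (1) for an environment that thermalizes after every jump, and conjectured that in general it is a lower bound on average. The conjecture was proved by Esposito [4] and, for isolated total systems, by Ziener, Maritan and Hinrichsen [5]. Ref. [5] and Lee [6] also showed how to embed a driven process into a larger one that obeys detailed balance. Later work improved the bound on the mean by using memory in the observed signal, see the review [7].

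Along individual paths there are fluctuation relations for hidden entropy production [8,9]. They involve the probabilities of time-reversed paths, which are exponentially small and are not fixed by approximate agreement of the forward process. Finally, a recent resource-theoretic study [10] relates the cost of many parallel uses of a channel violating detailed balance to the relative entropy between the channel and its time reverse. That setting differs from the autonomous relaxation considered here.

Several questions remain. How large must an isolated system be to sustain a given steady state for a given time? Can a cleverly designed environment undercut Eq. (1), at least with moderate probability? How does the imitation fail if the environment is too small? What replaces Eq. (1) if a backward rate vanishes? We answer these questions by optimizing over all environments. The viewpoint is that of strong converses and second-order asymptotics in information theory [11,12].

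Section 2 formulates the problem. Section 3 derives an inequality obeyed by every environment, and Sect. 4 constructs finite environments. In Sect. 5 the two are shown to match, which yields our three theorems. Section 6 returns to the conjecture of Ref. [3], and Sect. 7 concludes. The standard limit theorems we use are stated in the Appendix.

## 2. Setup of the problem

**The target process**

The target is an irreducible Markov jump process on a finite set $\Omega_{\rm sys}$, started in its stationary distribution $p$. We write $e=(s,s')$ for a transition and $\bar e=(s',s)$ for its reverse. Let $E$ be the set of transitions with rate $w_e>0$, and let $\bar E$ consist of these and their reverses. The stationary fluxes $J_e=p_sw_e$ define the Schnakenberg rate

$$\sigma=\sum_{e\in E}J_e\ln\frac{J_e}{J_{\bar e}} .\tag{2}$$

We assume $\sigma>0$. It is infinite exactly if some transition is one-way.

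For a path let $n_e(t)$ be the number of jumps $e$ and $\tau_s(t)$ the time spent in $s$ up to time $t$. An omitted argument means $t=T$. For any rates $k$, let $\mathbb P^k$ be the law of the Markov path on $[0,T]$ started from $p$, and put $\mathbb P=\mathbb P^w$. If $k$ is positive on $\bar E$, Eq. (1) accumulates to

$$S_k(t)=\sum_e n_e(t)\ln\frac{k_e}{k_{\bar e}} .$$

**Isolated total systems**

As in Ref. [3], a total system consists of a finite set $\Omega_{\rm tot}$, constant symmetric rates $w_{cc'}=w_{c'c}$, a projection $\pi:\Omega_{\rm tot}\to\Omega_{\rm sys}$, and an initial distribution $P_c(0)$. All of these are arbitrary and may depend on $T$. The projected path $\gamma$ need not be Markovian, and we denote its law by $\mathbb Q$. The entropy actually produced along a path is

$$\Delta S_{\rm tot}=-\ln P_{c(T)}(T)+\ln P_{c(0)}(0).$$

We also need the restricted measure $\mathbb Q_B(H)=\mathrm{Prob}[\gamma\in H,\ \Delta S_{\rm tot}\le B]$.

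**Quality of an imitation**

We compare two measures by their overlap $\mathcal O(\mathbb P,\mathbb Q)=\int\min(d\mathbb P,d\mathbb Q)$. For probability measures this equals one minus the total variation distance, so it accounts for every possible measurement on the subsystem. A budget $B$ may restrict either the size or the entropy production:

$$M_{\rm size}(T,B)=\sup_{\ln|\Omega_{\rm tot}|\le B}\mathcal O(\mathbb P,\mathbb Q),\qquad M_{\rm ent}(T,B)=\sup\,\mathcal O(\mathbb P,\mathbb Q_B).\tag{3}$$

The second supremum runs over total systems of any size. For every set of paths $H$,

$$\mathcal O(\mathbb P,\mathbb Q_B)\le \mathbb P(H^c)+\mathbb Q_B(H).\tag{4}$$

The two quantities in (3) are related. For $T>1$, mix the initial distribution with the uniform one, giving the latter weight $1/T$. The uniform distribution is stationary, so $P_c(T)\ge 1/(T|\Omega_{\rm tot}|)$ for all $c$. Hence $\Delta S_{\rm tot}\le\ln(T|\Omega_{\rm tot}|)$ on every path, while the new path law is at least $(1-1/T)\mathbb Q$. It follows that

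$$M_{\rm ent}(T,B+\ln T)\ge(1-1/T)\,M_{\rm size}(T,B).\tag{5}$$

A shift of $B$ by $\ln T$ is negligible in all our theorems. It therefore suffices to bound $M_{\rm ent}$ from above and $M_{\rm size}$ from below, and we write $M$ for either of them.

## 3. Limits for arbitrary environments

**A deformed entropy production**

For fluxes $j_e\ge0$ on $\bar E$ and $0\le\theta\le\frac12$, define the partly reversed fluxes $j^\theta_e=(1-\theta)j_e+\theta j_{\bar e}$ and

$$\Psi_\theta(j)=\sum_{e\in\bar E}\big(j_e\ln j_e-j_e^\theta\ln j_e^\theta\big),\qquad G(j,R)=\max_{0\le\theta\le1/2}\big[\Psi_\theta(j)-\theta R\big].\tag{6}$$

The function $\Psi_\theta(j)$ is continuous, homogeneous of degree one in $j$, concave in $\theta$, and zero at $\theta=0$. Thus $G$ is continuous and changes by at most $|R-R'|/2$ when $R$ is replaced by $R'$. Using $\sum j_e^\theta=\sum j_e$ one finds

$$\partial_\theta\Psi_\theta=\sigma_\theta(j):=\sum_e j_e\ln\frac{j^\theta_e}{j^\theta_{\bar e}},\qquad \Psi_\theta-\theta\sigma_\theta=D_\theta(j):=\sum_e j_e\ln\frac{j_e}{j_e^\theta}.\tag{7}$$

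Each pair $e,\bar e$ contributes a non-negative amount to $\sigma_\theta$. Moreover $\sigma_{1/2}=0$ and $\sigma_0(J)=\sigma$. By concavity, $G(J,R)=0$ if and only if $R\ge\sigma$.

**A contraction inequality**

Fix $j$ and $0<\theta\le\frac12$. Define the weights

$$a_e=e^{g_e}=\frac{j_e}{(j_e^\theta)^{1-\theta}(j_{\bar e}^\theta)^{\theta}}\tag{8}$$

for $j_e>0$, and $a_e=0$ for all other transitions of the subsystem. They satisfy $\sum_e j_eg_e=\Psi_\theta(j)$. We claim that every total system obeys

$$\Big\langle e^{-\theta\Delta S_{\rm tot}}\prod_e a_e^{n_e}\Big\rangle\le1,\tag{9}$$

with the convention $0^0=1$. The proof is an $\ell^p$ contraction argument of a classical type, related in spirit to the Carne–Varopoulos bound [13]. To first order in $\theta$, the $g_e$ reduce to the weights of a known variational representation of the mean entropy production [14].

For $x,y\ge0$ and $j_e>0$, the weighted arithmetic–geometric mean inequality gives

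$$a_ex^{1-\theta}y^\theta\le j_e\Big[(1-\theta)\frac{x}{j_e^\theta}+\theta\frac{y}{j_{\bar e}^\theta}\Big].$$

Adding the same inequality for $\bar e$, with $x$ and $y$ exchanged, we obtain

$$a_ex^{1-\theta}y^\theta+a_{\bar e}x^\theta y^{1-\theta}\le x+y.\tag{10}$$

This remains true if one or both fluxes vanish. It also holds with both weights equal to one.

Put $a_{cc'}=a_{\pi(c)\pi(c')}$ if $\pi(c)\ne\pi(c')$, and $a_{cc'}=1$ otherwise. Let $f\ge0$ solve

$$\dot f_c=\sum_{c'}w_{cc'}(a_{cc'}f_{c'}-f_c),\qquad f_c(0)=P_c(T)^\theta .$$

By the Feynman–Kac formula, the left side of (9) is at most $\sum_cP_c(0)^{1-\theta}f_c(T)$. With $x_c=f_c^{1/\theta}$, the symmetry of the rates and (10) imply

$$\frac{d}{dt}\sum_cx_c=\frac1{2\theta}\sum_{c,c'}w_{cc'}\big[a_{cc'}x_c^{1-\theta}x_{c'}^\theta+a_{c'c}x_c^\theta x_{c'}^{1-\theta}-x_c-x_{c'}\big]\le0 .$$

Hence $\sum_cx_c(T)\le\sum_cP_c(T)=1$, and Hölder's inequality proves (9).

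**Bounds on observed jump numbers**

Markov's inequality turns (9) into

$$\mathbb Q_B\Big[\sum_eg_en_e\ge z\Big]\le e^{\theta B-z}.\tag{11}$$

For a prescribed vector $\nu$ of jump numbers supported on $E$, we may choose $j=\nu$ and optimize over $\theta$. This gives

$$\mathbb Q_B[n=\nu]\le e^{-G(\nu,B)}=e^{-TG(\nu/T,\,B/T)} .\tag{12}$$

Neither bound contains any property of the environment.

## 4. Construction of a finite environment

We now give a quantitative version of the embeddings in Refs. [5,6]. Let $k$ be any rates that are positive on $\bar E$ and zero elsewhere. Let $L,Y\ge0$ and let $K\ge2$ be an integer. Denote by $H$ the set of paths with at most $K$ jumps, all in $\bar E$, such that

$$-L\le S_k(t)\le Y\qquad\text{for all }t\le T.$$

We claim that there is a total system with

$$\ln|\Omega_{\rm tot}|\le Y+L+O(\ln K),\qquad \mathcal O(\mathbb P,\mathbb Q)\ge\Big(1-\frac1K\Big)\int_H\min(d\mathbb P,d\mathbb P^k).\tag{13}$$

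The implied constant depends only on $|\Omega_{\rm sys}|$.

Let $m$ be the number of pairs $\{e,\bar e\}$ in $\bar E$, and let $x\in\mathbb Z^m$ record the net number of jumps across each pair. Then $S_k$ is a linear function $S(x)$. For every $(s,x)$ with $\|x\|_1\le K$ and $-L\le S(x)\le Y$, create a cell of

$$N_x=\lceil W_x\rceil,\qquad W_x=K^2e^{L+S(x)}\ge K^2$$

configurations, all projected onto $s$. Their total number is at most $2|\Omega_{\rm sys}|(2K+1)^mK^2e^{L+Y}$, which is the first claim.

Suppose that a jump $e$ leads from the cell $(s,x)$ to an existing cell $(s',x')$. Connect every configuration of the first cell to every configuration of the second with the rate $k_eW_x/(N_xN_{x'})$. These rates are symmetric because $k_eW_x=k_{\bar e}W_{x'}$. Start the system in the cell $(s,0)$ with probability $p_s$, uniformly inside the cell.

The cells then perform a Markov process with rates $k_eW_x/N_x$, which lie between $(1-K^{-2})k_e$ and $k_e$. A path in $H$ never asks for a missing cell. Its jump factors are reduced in total by at most a factor $(1-K^{-2})^K\ge1-1/K$, while its survival factors can only increase. Thus $\mathbb Q\ge(1-1/K)\mathbb P^k$ on $H$, which proves (13).

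If an ergodic total system is desired, a tiny rate can be added between all configurations. This changes $\mathbb Q$ by an arbitrarily small amount.

## 5. Entropy production as a sharp threshold

**Exact exponent below the threshold**

Let $\mu$ range over probability vectors on $\Omega_{\rm sys}$. Let $j\ge0$ range over fluxes on $E$ with equal inflow and outflow at every state. The rate function of the target is

$$I(\mu,j)=\sum_{e=(s,s')\in E}\Big(j_e\ln\frac{j_e}{\mu_sw_e}-j_e+\mu_sw_e\Big).$$

**Theorem 1.** *Let $R>0$ and $B=RT+o(T)$. One-way transitions are allowed. Then*

$$\boxed{\;\lim_{T\to\infty}-\frac1T\ln M(T,B)=F(R):=\min_{\mu,j}\,\max\{I(\mu,j),\,G(j,R)\}\;}\tag{14}$$

*and $F(R)>0$ if and only if $R<\sigma$. For $R>\sigma$ one has $M(T,B)\to1$.*

The minimum exists because $I$ has compact level sets and $G$ is continuous. Since $I$ vanishes only at $(p,J)$, we have $F(R)=0$ exactly if $G(J,R)=0$, that is, if $R\ge\sigma$. The last statement follows from Theorem 2 below. It remains to prove (14).

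*Upper bound on $M$.* We may assume $F(R)>0$. Fix $0<f<F(R)$. On the closed set where $G(j,R)\le f$ we have $I\ge F(R)$. The large deviation principle (Appendix) therefore gives

$$\mathbb P[G(n/T,R)\le f]\le e^{-fT+o(T)}.$$

The total number of jumps is dominated by a Poisson variable with mean proportional to $T$. Hence $\mathbb P[\sum n_e>CT]\le e^{-fT}$ for a suitable constant $C$.

Let $H$ consist of the paths that use only $E$, make at most $CT$ jumps, and have $G(n/T,R)>f$. Summing (12) over the possible jump numbers yields

$$\mathbb Q_B(H)\le(CT+1)^{|E|}e^{-fT+o(T)},$$

uniformly over all total systems. By (4), $M_{\rm ent}\le e^{-fT+o(T)}$. Now let $f\to F(R)$.

*Lower bound on $M$.* We use a change of measure, as is customary for strong converse exponents [11]. Take $(\mu,j)$ with $\mu>0$ and with $j>0$ on $E$. This is no restriction: since $I$ is convex and $G$ is continuous, mixing a minimizer with a small multiple of $(p,J)$ raises the maximum in (14) by arbitrarily little.

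Fix $0<R'<R$ and let $\theta$ attain the maximum in $G(j,R')$. Since $\sigma_{1/2}=0<R'$, either $\sigma_\theta(j)=R'$, or $\theta=0$ and $\sigma_0(j)\le R'$. The second case cannot occur if there is a one-way transition. In both cases $j^\theta$ is positive on $\bar E$, and (7) gives

$$0\le\sigma_\theta(j)\le R',\qquad D_\theta(j)=G(j,R').$$

Consider the two sets of rates

$$k^*_e=j_e/\mu_s,\qquad k_e=j_e^\theta/\mu_s,\qquad e=(s,s').$$

Under $\mathbb P^*=\mathbb P^{k^*}$ the ergodic theorem gives $\tau_s(t)/t\to\mu_s$ and $n_e(t)/t\to j_e$ almost surely. Inserting this into the likelihood ratio (A.1), we find

$$\frac1T\ln\frac{d\mathbb P}{d\mathbb P^*}\to-I(\mu,j),\qquad\frac1T\ln\frac{d\mathbb P^k}{d\mathbb P^*}\to-D_\theta(j).$$

Likewise $S_k(t)/t\to\sigma_\theta(j)$, because the factors $\mu_s$ telescope.

Apply Sect. 4 with $L=\delta T$, $Y=(R'+\delta)T$ and $K=\lceil(1+\sum j_e)T\rceil$, where $R'+2\delta<R$. The resulting system respects the budget for large $T$, and $\mathbb P^*(H)\to1$. Eq. (13) then gives

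$$M_{\rm size}\ge\exp\big(-T\max\{I(\mu,j),G(j,R')\}-o(T)\big).$$

Letting $R'\to R$ and optimizing over $(\mu,j)$ completes the proof. ∎

The proof shows how an undersized environment is best used. It runs the subsystem at the more nearly reversible rates $j^\theta/\mu$. It succeeds on those paths where its own fluctuation meets a fluctuation of the target.

**Width and shape of the threshold**

Now let $\sigma<\infty$. Put $A_e=\ln(J_e/J_{\bar e})$ and

$$v^2=\lim_{T\to\infty}\frac1T\mathrm{Var}\sum_eA_en_e,\qquad\chi=\sum_e\frac{(J_e-J_{\bar e})^2}{J_e},\qquad u^2=v^2+4\sigma+\chi .$$

Here $v^2$ is the variance rate of the entropy assigned by Eq. (1). We denote the standard normal distribution function by $\Phi$.

**Theorem 2.** *Let $B=\sigma T+b\sqrt T+o(\sqrt T)$ with $b\in\mathbb R$. Then*

$$\Phi(b/v)\le\liminf_{T\to\infty}M\le\limsup_{T\to\infty}M\le\inf_{y>b}\Big[\Phi(y/u)+e^{-(y-b)^2/2\chi}\Big]<1 .\tag{15}$$

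*For $b<0$ put $\rho=|b|/(u+\sqrt\chi)$. There is a constant $c_0>0$, independent of $b$, such that*

$$c_0\,e^{-(\rho+1)^2/2}\le\liminf_{T\to\infty}M\le\limsup_{T\to\infty}M\le\tfrac32\,e^{-\rho^2/2}.\tag{16}$$

We use the scalar product $(f,f')=\sum_eJ_ef_ef'_e$, with norm $|\cdot|$, and the notation $\hat f$, $X(f)$, $\xi$ of the Appendix. Put $\beta_e=1-J_{\bar e}/J_e$. Stationarity gives $\sum_{s'}w_{ss'}\beta_{ss'}=0$, so that $\hat\beta=\beta$. Furthermore $|\beta|^2=\chi$ and $|\hat A|=v$. Since the gradient part of $\hat A$ drops out against a stationary current,

$$(\hat A,\beta)=\sum_e(J_e-J_{\bar e})\hat A_e=2\sigma .$$

In particular $v>0$, and $\varphi=\hat A+\beta$ has norm $u$.

*Upper bounds.* Use (8) with $j=J$ and $\theta=\lambda/\sqrt T$, where $\lambda>0$ is fixed. Expansion in $\theta$ gives

$$g_e=\theta(A_e+\beta_e)+O(\theta^2),\qquad\sum_eJ_eg_e=\Psi_\theta(J)=\theta\sigma-\tfrac12\theta^2\chi+O(\theta^3).\tag{17}$$

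By (A.2), under $\mathbb P$ we therefore have

$$\sum_eg_en_e=\lambda\sigma\sqrt T-\tfrac12\lambda^2\chi+\lambda X(\varphi)+o_P(1).$$

Let $H$ be the event that the left side is at least $\lambda\sigma\sqrt T-\frac12\lambda^2\chi+\lambda y$. Then $\mathbb P(H^c)\to\Phi(y/u)$, and (11) yields

$$\mathbb Q_B(H)\le\exp\big(\lambda(b-y)+\tfrac12\lambda^2\chi+o(1)\big).$$

Choosing $\lambda=(y-b)/\chi$ and using (4) gives the upper bound in (15). It is less than one for large $y$ because $u^2>\chi$. For $b<0$ take $y=-\rho u$, so that $y-b=\rho\sqrt\chi$. Together with $\Phi(-\rho)\le\frac12e^{-\rho^2/2}$ this gives the upper bound in (16).

*Lower bounds.* Fix a vector $h$ and take $k_e=w_e(1+h_e/\sqrt T)$. Under $\mathbb P$, Eqs. (A.1) and (A.2) give

$$\ln\frac{d\mathbb P^k}{d\mathbb P}=X(h)-\tfrac12|h|^2+o_P(1),\qquad S_k(T)=\sigma T+\sqrt T\,\big[X(\hat A)+(h,\beta)+o_P(1)\big].$$

Here we used $\sum_eJ_e(h_e-h_{\bar e})=(h,\beta)$.

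By the functional central limit theorem, $(S_k(t)-\sigma t)/\sqrt T$ converges, as a function of $t/T$, to a continuous process. Since $\sigma>0$, it follows that

$$\min_{t\le T}S_k(t)=o_P(\sqrt T),\qquad\max_{t\le T}S_k(t)=S_k(T)+o_P(\sqrt T).$$

Apply (13) with $L=\delta\sqrt T$, $Y=\sigma T+(b-2\delta)\sqrt T$ and $K=\lceil(1+\sum J_e)T\rceil$. Let $T\to\infty$ and then $\delta\to0$. With $\phi$ the standard Gaussian density for the scalar product $(\cdot,\cdot)$, we obtain

$$\liminf_{T\to\infty}M\ge\int_{(\hat A,\xi)+(h,\beta)<b}\min\{\phi(\xi),\phi(\xi-h)\}\,d\xi .\tag{18}$$

The choice $h=0$ gives the lower bound in (15). For $b<0$ choose instead

$$\xi_0=-\rho\,\varphi/u,\qquad h=\xi_0-\rho\,\beta/\sqrt\chi .$$

Then $|\xi_0|=|\xi_0-h|=\rho$ and $(\hat A,\xi_0)+(h,\beta)=-\rho(u+\sqrt\chi)=b$. Half of the unit ball around $\xi_0$ thus lies in the domain of integration. On that ball both densities are at least $\phi(0)e^{-(\rho+1)^2/2}$, which proves (16). ∎

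By (15) the overlap stays away from both zero and one for every finite $b$, so the threshold has width exactly of order $\sqrt T$. One might expect its profile to be $\Phi(b/v)$, as suggested by the fluctuations of Eq. (1). Eq. (16) shows that this is false for every target with $0<\sigma<\infty$: the lower tail has the width $u+\sqrt\chi>v$. For a three-state clock with forward rate 2 and backward rate 1,

$$\sigma=\ln2,\qquad v^2=3\ln^22,\qquad\chi=3/2,$$

so the two widths are $v\approx1.20$ and $u+\sqrt\chi\approx3.6$.

**One-way transitions**

If a backward rate vanishes, Eq. (1) diverges. A logarithmic dependence on the observation time was proposed for this case in Ref. [15], on the basis of estimating the unobserved rate. In our setting the cost can be computed exactly. Let $\kappa>0$ be the total flux through the one-way transitions, and let $\sigma_2\ge0$ be the part of the sum (2) that comes from the remaining ones.

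**Theorem 3.** *Let $B=\kappa T[\ln(\kappa T)+x]+\sigma_2T+o(T)$ with $x\in\mathbb R$. Then*

$$\lim_{T\to\infty}M(T,B)=\exp(-e^{-x}).\tag{19}$$

*Upper bound.* Use (8) with $j=J$ and $\theta=e^{-x}/(\kappa T)$. On one-way transitions,

$$g_e=-\theta\ln\theta-(1-\theta)\ln(1-\theta)=\theta(1-\ln\theta)+O(\theta^2).$$

On the other transitions $g_e=\theta(A_e+\beta_e)+O(\theta^2)$, and there $\sum J_e(A_e+\beta_e)=\sigma_2$. Since $n_e=J_eT+O_P(\sqrt T)$ under $\mathbb P$, we get

$$\sum_eg_en_e=\theta\kappa T(1-\ln\theta)+\theta\sigma_2T+o_P(1)=\theta B+e^{-x}+o_P(1).$$

Eqs. (4) and (11) with $z=\theta B+e^{-x}-\delta$ give $\limsup M\le\exp(-e^{-x}+\delta)$ for every $\delta>0$.

*Lower bound.* Fix $x'<x$ and put $\theta=e^{-x'}/(\kappa T)$. Keep $k_e=w_e$ on $E$. For each one-way transition $e=(s,s')$ add the backward rate $k_{\bar e}=\theta J_e/p_{s'}$. On the paths of the target, (A.1) gives

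$$\frac{d\mathbb P^k}{d\mathbb P}=\exp\Big(-\theta\sum_{e\ \text{one-way}}J_e\frac{\tau_{s'}}{p_{s'}}\Big)\to\exp(-e^{-x'})$$

in probability. Up to telescoping terms, a one-way jump adds $-\ln\theta$ to $S_k$ and any other jump adds $A_e$. Hence, uniformly in $t\le T$,

$$S_k(t)=t(\sigma_2-\kappa\ln\theta)+O_P(\sqrt T\ln T).$$

Apply (13) with $L=T^{2/3}$, $Y=T(\sigma_2-\kappa\ln\theta)+T^{2/3}$ and $K=\lceil(1+\sum J_e)T\rceil$. The budget is respected for large $T$ because $x'<x$, and $\mathbb P(H)\to1$. Thus $\liminf M\ge\exp(-e^{-x'})$. Now let $x'\to x$. ∎

## 6. The lower-bound conjecture revisited

**Minimal size and maximal lifetime**

Fix $0<\varepsilon<1$. Let $N(T,\varepsilon)$ be the least number of configurations of a total system whose subsystem is within total variation distance $\varepsilon$ of the target. For $\sigma<\infty$, Theorem 2 gives

$$\boxed{\;\ln N(T,\varepsilon)=\sigma T+O(\sqrt T).\;}\tag{20}$$

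Equivalently, the longest time for which $N$ configurations can sustain the steady state is $(1+o(1))\,\sigma^{-1}\ln N$, whatever the tolerance. With one-way transitions, Theorem 3 gives instead

$$\ln N(T,\varepsilon)=\kappa T\ln\frac{\kappa T}{-\ln(1-\varepsilon)}+\sigma_2T+o(T).$$

**Individual paths**

For a total system at distance at most $\varepsilon$ from the target, the mass of $\mathbb Q_B$ exceeds its overlap with $\mathbb P$ by at most $\varepsilon$. Theorem 1 therefore implies, uniformly over all such systems,

$$\mathrm{Prob}[\Delta S_{\rm tot}\le RT]\le\varepsilon+e^{-TF(R)+o(T)}\qquad(0<R<\sigma).\tag{21}$$

This extends the conjecture of Ref. [3] from averages to individual paths, and it requires only approximate agreement with the target.

**Why averages are not sufficient**

For $\sigma<\infty$, the least *mean* entropy production at tolerance $\varepsilon$ is only $(1-\varepsilon)\sigma T+o(T)$.

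To see the lower bound, note that symmetric rates give a doubly stochastic transition matrix, so that $\langle e^{-\Delta S_{\rm tot}}\rangle\le1$. The negative part of $\Delta S_{\rm tot}$ thus has mean at most one, and (21) gives $\langle\Delta S_{\rm tot}\rangle\ge(1-\varepsilon-o(1))RT-1$ for every $0<R<\sigma$.

For the upper bound, take a system with $\ln|\Omega_{\rm tot}|\le(\sigma+\delta)T$ and overlap tending to one. Add one disconnected configuration with initial probability $\varepsilon-\delta$. The distance is at most $\varepsilon$ for large $T$, and the mean entropy production is at most $(1-\varepsilon+\delta)(\sigma+\delta)T$.

Hence no lower bound on the mean entropy production, including those of Refs. [4,5,7], can by itself yield Eq. (20).

## 7. Concluding remarks

The Schnakenberg rate is the exact exponential growth rate of the smallest isolated system that can imitate a steady state. No environment can undercut it, however slowly it relaxes and however much memory it has, except with an exponentially small overlap whose exponent is given by Eq. (14). Environments that are uniform within their cells, as assumed in Ref. [3], attain this exponent once their rates are suitably detuned.

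We have not determined the complete profile of the threshold for $\sigma<\infty$. Eq. (16) fixes its lower tail to leading exponential order, but for finite $b$ and for $b\to+\infty$ we only have the bounds (15). Finding this profile, and the optimal rate at which $M$ approaches one for $R>\sigma$, remain open problems.

## Appendix A. Standard facts on long stochastic paths

**Likelihood ratios.** For two sets of rates and the same initial distribution, on paths that are possible under both,

$$\ln\frac{d\mathbb P^k}{d\mathbb P^{k'}}=\sum_{e:\,n_e>0}n_e\ln\frac{k_e}{k'_e}-\sum_{e=(s,s')}\tau_s(k_e-k'_e).\tag{A.1}$$

**Large deviations.** For a finite irreducible process, the pair $(\tau/T,n/T)$ obeys a large deviation principle with speed $T$ [16]. The rate function is $I(\mu,j)$ if $j$ has equal inflow and outflow at every state, and infinite otherwise. It is convex, has compact level sets, and vanishes only at $(p,J)$.

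**Gaussian fluctuations.** Under $\mathbb P$, the processes $n_e(t)-w_e\tau_s(t)$ with $e=(s,s')$ are orthogonal martingales with unit jumps. Their predictable quadratic variations are $w_e\tau_s(t)\sim J_et$. By the martingale central limit theorem [17], after diffusive rescaling they converge jointly to independent Brownian motions with variance rates $J_e$. In particular, the variables

$$X(f)=T^{-1/2}\sum_ef_e(n_e-w_e\tau_s)$$

converge jointly to $(f,\xi)$, where $\xi$ is a standard Gaussian vector for the scalar product $(f,f')=\sum_eJ_ef_ef'_e$.

By irreducibility, for any weights $f$ there is a function $\psi$ such that $\hat f_{ss'}=f_{ss'}+\psi_{s'}-\psi_s$ satisfies $\sum_{s'}w_{ss'}\hat f_{ss'}=\sum_eJ_ef_e$ for every $s$. The map $f\mapsto\hat f$ is linear. Since $\psi$ telescopes along a path,

$$\sum_ef_en_e=T\sum_eJ_ef_e+\sqrt T\,X(\hat f)+O(1),\tag{A.2}$$

and the analogous identity holds at all intermediate times. The symbols $O_P$ and $o_P$ denote orders of magnitude in probability.
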